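\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Block-Count Bounds for CNFs and DNFs\\ with Exactly $k$ Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reductions from weighted to unweighted model counting use small formulas with a prescribed number of solutions. Let $\beta(k)$ be the least number of terms or clauses in a DNF or CNF with exactly $k$ solutions. Chandran, Gajjala and Meel bounded $\beta(k)$ in terms of the length of $k$ and the number of blocks of ones in its binary expansion. They conjectured that $\beta(k)$ is polylogarithmic in the number of blocks.

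We disprove this conjecture and determine the worst case asymptotically over the whole range of both parameters. Among numbers with at most $n$ bits and at most $b\le n/2$ blocks, the maximum of $\beta$ is
\[
(1+o(1))\min\Bigl\{b,\ \log n+\frac{\log^2 b}{2\log\log b}\Bigr\}\qquad(b\to\infty).
\]
It is exactly $b+1$ when $b\ge2$ and $n\ge 10(b+2)2^b$. We also give an explicit quantity that determines $\beta(k)$, for every $k$, up to a factor logarithmic in the number of blocks. All our constructions are monotone DNFs.
\end{abstract}

\section{Introduction}

Model counting asks for the number of satisfying assignments of a Boolean formula. It is \#P-complete for both CNFs and DNFs \cite{Valiant}. In its weighted version, which is central to probabilistic inference, assignments are counted with weights. Chakraborty, Fried, Meel and Vardi \cite{CFMV} reduced the weighted problem to the unweighted one by simulating each weight with a formula that has a prescribed number of solutions. This led Chandran, Gajjala and Meel \cite{CGM} to study the following two quantities.

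\begin{definition}
For a positive integer $k$, let $\beta(k)$ be the least number of terms in a DNF, or clauses in a CNF, with exactly $k$ solutions. The number of variables is unrestricted, and a variable need not occur in the formula. The \emph{block count} $bl(k)$ is the number of maximal runs of ones in the binary expansion of $k$.
\end{definition}

The construction of \cite{CFMV} gives $\beta(k)=O(\log k)$. The main theorem of \cite{CGM} states that, for $k\ge3$,
\begin{equation}\label{eq:old}
\log(bl(k)+1)\le\beta(k)\le\min\bigl\{20\sqrt{\log k}\,\log\log k,\ bl(k)+1\bigr\}.
\end{equation}
The same paper conjectures that $\beta(k)$ is bounded by a polynomial in $\log bl(k)$. We know of no later published progress on either statement.

The upper bound in \eqref{eq:old} involves two parameters, the length and the block count. Our main result is the best possible bound in these parameters. Put
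\[
M(n,b)=\max\{\beta(k):1\le k<2^n,\ bl(k)\le b\},\qquad \psi(x)=\frac{\log^2x}{2\log\log x}.
\]

\begin{theorem}[Main Result]\label{thm:main}
As $b\to\infty$, uniformly in $n\ge 2b$,
\[
M(n,b)=(1+o(1))\min\{b,\ \log n+\psi(b)\}.
\]
Moreover, $M(n,b)=b+1$ whenever $b\ge2$ and $n\ge10(b+2)2^b$. The upper bounds are attained by monotone DNFs.
\end{theorem}

Thus the conjecture is false, and the bound $bl(k)+1$ is attained for every block count $b\ge2$. On the other hand, the conjecture holds up to an additive term $(1+o(1))\log\log k$, and the coefficient of this term cannot be lowered. The worst case has three regimes. It is about $b$ until $b$ reaches $\log n$. It then stays at about $\log n$ over a long range, which includes $\log n\le b\le2^{\sqrt{\log n}}$. Finally $\psi(b)$ takes over.

The block count fails to control $\beta(k)$ because it ignores where the blocks are. The next parameter supplies this information.

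\begin{definition}
Number the bits of $k$ from the left, starting at $1$, and append a zero. Call $d$ a \emph{boundary} of $k$ if bits $d$ and $d+1$ differ. The \emph{scale count} $s(k)$ is the number of intervals $[2^j,2^{j+1})$ that contain a boundary.
\end{definition}

\begin{theorem}\label{thm:scales}
There is an absolute constant $C$ such that, for every $k\ge1$ and $b=bl(k)$,
\[
\max\{s(k)/9,\ \log b\}\le\beta(k)\le C\,(s(k)+\log 2b)\log 2b .
\]
The upper bound is attained by a monotone DNF.
\end{theorem}

So $\beta(k)$ is polynomially related to $s(k)+\log bl(k)$ for every $k$. This is a corrected form of the conjecture.

We use the formulation by ideals and the splitting and lifting lemmas of \cite{CGM}. The idea of setting many bits of $k$ by adjusting intersections also comes from that paper, which adjusts the intersections of pairs of sets. We adjust intersections of many sets, addressed by a variant of Berger's unordered code \cite{Berger}. The lower bounds use the folklore fact that a minimum spanning tree records all the distance scales of a finite metric space.

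\paragraph*{Organization:} Section~\ref{sec:ideals} recalls the connection to ideals. Section~\ref{sec:lower} proves the lower bounds in both theorems, and Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:conclusion} lists open problems.

\section{Connection to Ideals of Set Systems}\label{sec:ideals}

\subsection{Notation}

Logarithms are to base $2$. A \emph{signed power} is a number $\pm2^e$ with $e\ge0$ an integer. When $k$ has $n$ bits, that is, $2^{n-1}\le k<2^n$, the \emph{depth} of $\pm2^e$ is $n-e$. If $bl(k)=b$, then $k$ has $2b-1$ boundaries $d_1<\dots<d_{2b-1}$, and
\begin{equation}\label{eq:signed}
k=2^n-2^{n-d_1}+2^{n-d_2}-\dots-2^{n-d_{2b-1}}.
\end{equation}

\subsection{Ideals and Monotone DNFs}

The ideal generated by finite sets $S_1,\dots,S_t$ is $\ID(S_1,\dots,S_t)=2^{S_1}\cup\dots\cup2^{S_t}$. Let $\alpha(k)$ be the least number of sets that generate an ideal of size $k$, and put $\alpha(0)=0$.

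\begin{lemma}[\cite{CGM}]\label{lem:known}
Let $x,y$ be positive integers.
\begin{enumerate}
\item Some monotone DNF with $\alpha(x)$ terms has exactly $x$ solutions, so $\beta(x)\le\alpha(x)$.
\item (Splitting) $\alpha(x+y)\le\alpha(x)+\alpha(y+1)\le\alpha(x)+\alpha(y)+1$.
\item (Lifting) $\alpha(2^yx)\le\alpha(x)$.
\item $\alpha(x)\le bl(x)+1$.
\item If $x$ is a sum of $y$ signed powers, then $bl(x)\le y$.
\end{enumerate}
\end{lemma}

\subsection{Prescribing Intersections}

It is convenient to describe a set system by the sizes of its intersections. Let $I$ be a nonempty finite index set. For $A,J\subseteq I$, let $u_A(J)$ be $1$ if $J\subseteq A$ and $0$ otherwise.

\begin{definition}
A \emph{profile} on $I$ is a function $f=\sum_{A\subseteq I}c_Au_A$ with nonnegative integer coefficients. Its \emph{mass} is $f(\emptyset)$, which is also its largest value. We write
\[
Z(f)=\sum_{\emptyset\ne J\subseteq I}(-1)^{|J|+1}2^{f(J)}.
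\]
\end{definition}

\begin{observation}\label{obs:profile}
Every profile $f$ on $I$ satisfies $1\le Z(f)\le2^{f(\emptyset)}$ and $\alpha(Z(f))\le|I|$.
\end{observation}
\begin{proof}
For each $A$, take $c_A$ elements and put them in exactly the sets $S_i$ with $i\in A$. There are $f(\emptyset)$ elements in all, and $|\bigcap_{i\in J}S_i|=f(J)$ for $J\ne\emptyset$. By inclusion-exclusion, these sets generate an ideal of size $Z(f)$.
\end{proof}

We regard a profile $f$ on $I_1$ also as the profile $J\mapsto f(J\cap I_1)$ on any larger index set.

\section{Proof of Lower Bounds}\label{sec:lower}

Throughout this section $k$ has $n$ bits, and $F$ is a formula with $k$ solutions and at most $t$ terms or clauses, where $t\ge1$. We discard contradictory terms and tautological clauses.

\subsection{The Tree of a Formula}

We attach to $F$ a family of subcubes indexed by a set $I$. For a DNF, these are the solution sets of the terms. For a CNF, they are the falsifying sets of the clauses, together with the whole cube, which gets the index $0$. Let $S_i$ be the set of free variables of subcube $i$.

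For a DNF we have $|S_i|<n$. For a CNF, fixing one true literal in each clause of a solution shows that $2^{|S_0|-t}\le k\le2^{|S_0|}$, so $n-1\le|S_0|<n+t$. In both cases
\[
\delta(J)=n+t-\Bigl|\bigcap_{i\in J}S_i\Bigr|\qquad(\emptyset\ne J\subseteq I)
\]
is positive and increasing in $J$. If $J$ and $J'$ share an index $i$, then the two intersections lie in $S_i$, and therefore
\begin{equation}\label{eq:subadd}
\delta(J\cup J')\le\delta(J)+\delta(J').
\end{equation}
Inclusion-exclusion gives
\begin{equation}\label{eq:ie}
k=\sum_{J}\eta_J\,2^{n+t-\delta(J)}.
\end{equation}
Here $\eta_J=(-1)^{|J|+1}$ if the subcubes in $J$ have a common point and, for a CNF, $0\in J$. Otherwise $\eta_J=0$. At most $2^t$ summands are nonzero. At most $t$ of these come from singletons, and those are positive.

Give each pair $\{i,j\}\subseteq I$ the length $\delta(\{i,j\})$, and fix a minimum spanning tree, called \emph{the tree of $F$}. For a DNF it has one edge fewer than $F$ has terms. For a CNF it has as many edges as $F$ has clauses. Let $a_1\le a_2\le\cdots$ be its edge lengths, and put $\Sigma_i=a_1+\dots+a_i$.

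\begin{lemma}\label{lem:tree}
Let $|J|\ge2$. Then $J$ lies in one component of the forest formed by the tree edges of length at most $\delta(J)$. Moreover, some $i$ satisfies $\delta(J)\le\Sigma_i<2\delta(J)$ and $a_i\ge\delta(J)/t$.
\end{lemma}
\begin{proof}
Each pair in $J$ has length at most $\delta(J)$. By minimality of the tree, the tree path between its two ends has no longer edge. This proves the first claim.

By \eqref{eq:subadd} and monotonicity, the edges of that component have total length at least $\delta(J)$. Hence the least $i$ with $\Sigma_i\ge\delta(J)$ exists and has $a_i\le\delta(J)$. It follows that $\Sigma_i<2\delta(J)$. Also $ta_i\ge\Sigma_i\ge\delta(J)$.
\end{proof}

\subsection{Boundaries Force Edges}

Fix an integer $w\ge t+2$. A boundary $d$ with $w\le d\le n-w$ is \emph{falling} if the $w$ bits ending with bit $d$ are ones and the next $w$ bits are zeros. It is \emph{rising} if the same holds with zeros and ones exchanged.

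\begin{lemma}\label{lem:boundary}
Let $d$ be a boundary of $k$.
\begin{enumerate}
\item Some $J$ with $\eta_J\ne0$ has $d\le\delta(J)\le d+2t+2$.
\item If $d$ is falling, or if $d$ is rising and $F$ is a CNF, then some $J$ with $|J|\ge2$ has $d-w<\delta(J)<d+2w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=n-d$. If the first claim fails, no nonzero summand of \eqref{eq:ie} has its exponent in $[p-t-2,p]$. Then $k\equiv\rho\pmod{2^{p+1}}$ for an integer $\rho$ with $|\rho|\le2^{p-3}$. So bits $d$ and $d+1$ agree, a contradiction.

If the second claim fails, no summand with $|J|\ge2$ has its exponent in $[p-w,p+w)$. Let $A$ be the sum of the singleton summands. Then $k\equiv A+\rho\pmod{2^{p+w}}$ with $|\rho|\le2^{p-3}$. The bits of $k$ also give $k\equiv\mp2^p+\rho'\pmod{2^{p+w}}$ with $|\rho'|\le2^{p-3}$, where the sign is minus in the falling case. Hence
\[
A\equiv\mp2^p+\rho''\pmod{2^{p+w}},\qquad|\rho''|\le2^{p-2}.
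\]
In the falling case, $A$ therefore has at least $w-1>t$ ones in binary. This is impossible for a sum of at most $t$ powers of two. In the rising case $d>w$, since the first bit of $k$ is one. So $|S_0|\ge n-1\ge p+w$, and $A=2^{|S_0|}\equiv0\pmod{2^{p+w}}$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:scales}]
By \eqref{eq:ie} and Lemma~\ref{lem:known}, $bl(k)\le2^t$.

Let $d\ge2t+2$ be a boundary. By Lemmas~\ref{lem:boundary} and~\ref{lem:tree}, the interval $[d,4d)$ contains either some $\Sigma_i$ or some $\delta(\{i\})$ with $\eta_{\{i\}}\ne0$. There are at most $2t$ such numbers, and each serves boundaries from at most three intervals $[2^j,2^{j+1})$. The boundaries below $2t+2$ meet at most $3t$ such intervals. Thus $s(k)\le9t$.
\end{proof}

Put $x_i=5w(2^i-1)$ for $i\ge1$, so that $x_{i+1}=2x_i+5w$.

\begin{corollary}\label{cor:edges}
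To those $i$ for which $x_i$ is a boundary as in Lemma~\ref{lem:boundary}(2), one can assign distinct tree edges, the edge assigned to $i$ having length greater than $(x_i-w)/t$.
\end{corollary}
\begin{proof}
Lemmas~\ref{lem:boundary} and~\ref{lem:tree} give an index $j$ with $\Sigma_j\in(x_i-w,\,x_{i+1}-w)$ and $a_j>(x_i-w)/t$. These intervals are disjoint for distinct $i$.
\end{proof}

\begin{lemma}\label{lem:exact}
If $b\ge2$ and $n\ge10(b+2)2^b$, then some $n$-bit number $k$ has $bl(k)=b$ and $\beta(k)=b+1$.
\end{lemma}
\begin{proof}
Take $t=b$ and $w=b+2$, so that $n\ge x_{b+1}+w$. Let the ones of $k$ be the bits numbered in $[1,x_1]$, in $(x_2,x_3]$, and in $(x_i-w,x_i]$ for $4\le i\le b+1$. Then $bl(k)=b$. The $b$ boundaries $x_1,x_3,\dots,x_{b+1}$ are falling, and $x_2$ is rising.

Suppose that $F$ has at most $b$ terms or clauses. By Corollary~\ref{cor:edges}, its tree has at least $b$ edges if $F$ is a DNF, and at least $b+1$ edges if $F$ is a CNF. Both are impossible. So $\beta(k)\ge b+1$, and Lemma~\ref{lem:known} gives equality.
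\end{proof}

\subsection{Leading Bits Force Short Edges}

The term $\psi(b)$ comes from a counting argument. We need it in a form that counts only short edges, so that it can be added to Corollary~\ref{cor:edges}.

\begin{lemma}\label{lem:count}
Fix $0<\eps<1/5$. Let $\lambda$ be a sufficiently large integer, $t=\lambda^2$ and $n\ge2^\lambda$. There is a string of $2^\lambda$ bits, starting with a one, with the following property. If $k$ begins with this string, then the tree of $F$ has at least $(1-5\eps)\lambda^2/(2\log\lambda)$ edges of length at most $2^{\lambda+1}$.
\end{lemma}
\begin{proof}
Let $m=2^\mu$, where $\mu$ is an integer in $[\eps\lambda,\lambda]$. Call $F$ \emph{$m$-simple} if the tree edges of length at most $2m$ can be split into at most $(1-\eps)\mu$ \emph{heavy} edges and a set of \emph{light} edges of total length at most $m/\lambda^\eps$. We claim that at most $2^{m/2}$ strings occur as the first $m$ bits of $k$ when $F$ is $m$-simple.

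By \eqref{eq:ie}, $k/2^{n-m}=\sum_J\eta_J2^{m+t-\delta(J)}$. The summands with $\delta(J)>2m$ contribute less than $1$ in absolute value. It therefore suffices to describe the other summands with $o(m)$ bits.

First record the type of $F$, the forest of heavy and light edges, and which pairs of subcubes meet. Pairwise intersecting subcubes have a common point, so this determines all $\eta_J$. Choose a root $i$ in each component and record $\min\{\delta(\{i\}),2m+1\}$. All this takes $O(\lambda^4)$ bits. A root with $\delta(\{i\})>2m$ is isolated and can be ignored. By Lemma~\ref{lem:tree}, every $J$ with $\delta(J)\le2m$ lies in one component.

A variable \emph{flips} the edge $\{j,j'\}$ if it lies in $S_j\triangle S_{j'}$. An edge of length $a$ is flipped by at most $2a$ variables. For each component and each variable that flips one of its edges, form a \emph{pattern}. It consists of the component, the edges of the component that the variable flips, and whether the variable lies in the set of the root. The multiset of patterns determines $\delta(J)-\delta(\{i\})$ for every $J$ in the component with root $i$.

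Let $p=\lfloor\eps\mu/(5\log\lambda)\rfloor$. The number of possible patterns with at most $p$ light edges is at most
\[
2(t+1)\,m^{1-\eps}(t+1)^p=O(\lambda^2m^{1-\eps/2}).
\]
Each occurs at most $4m$ times, so their multiplicities take $o(m)$ bits. We list the remaining patterns one at a time. A pattern with $j>p$ light edges takes $O(\lambda+j\log\lambda)=O_\eps(j\log\lambda)$ bits, and these values of $j$ sum to at most $2m/\lambda^\eps$. So the list also takes $o(m)$ bits. This proves the claim.

Since $\sum_m2^{m/2}/2^{m-1}<1$, we can choose the string so that $F$ is not $m$-simple for any of these $m$. For each $m$, put $R=\lambda^{1+2\eps}$ and consider two cases.
\begin{itemize}
\item The edges of length at most $m/R$ have total length at most $m/\lambda^\eps$. Then more than $(1-\eps)\mu$ edges have length in $(m/R,2m]$. Put $\mu'=\mu-\lceil\log R\rceil-1$.
\item Their total length exceeds $m/\lambda^\eps$. The edges of length at most $m/\lambda^3$ contribute at most $m/\lambda$. So at least $R/(2\lambda^\eps)\ge3\lambda$ edges have length in $(m/\lambda^3,m/R]$. Put $\mu'=\mu-\lceil3\log\lambda\rceil-1$.
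\end{itemize}
In either case, the number of edges with length in $(2^{\mu'+1},2^{\mu+1}]$ is at least
\[
(1-4\eps)\frac{\mu(\mu-\mu')}{\log\lambda}\ge(1-4\eps)\frac{\mu^2-\mu'^2}{2\log\lambda}.
\]
Start with $\mu=\lambda$ and replace $\mu$ by $\mu'$ until it drops below $\eps\lambda$. The intervals are disjoint, and the bounds sum to at least $(1-4\eps)(1-\eps^2)\lambda^2/(2\log\lambda)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
The exact statement follows from Lemma~\ref{lem:exact}. For the asymptotic one, let $\lambda=\lfloor\log b\rfloor$.

If $\log n\ge\lambda^2/3$, then $\psi(b)=o(\log n)$. It then suffices to apply Lemma~\ref{lem:exact} with $\min\{b,\lfloor\log n-2\log\log n\rfloor\}$ blocks.

Otherwise take $t=\lambda^2$ and $w=t+2$. Let $k$ begin with the string of Lemma~\ref{lem:count}. Let its other ones be the bits numbered in $(x_i-w,x_i]$, for all $i>\lambda$ with $x_i+w\le n$. Then $bl(k)\le2^{\lambda-1}+\log n\le b$.

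If $\beta(k)>t$ we are done, because $t\ge\log n+\psi(b)$. If not, consider the tree of an optimal formula. Corollary~\ref{cor:edges} gives at least $\log n-O(\lambda)$ edges longer than $2^{\lambda+1}$. Lemma~\ref{lem:count} gives at least $(1-5\eps-o(1))\psi(b)$ other edges. Since $\lambda=o(\psi(b))$ and $\eps$ is arbitrary, the bound follows.
\end{proof}

\section{Proof of Upper Bounds}\label{sec:upper}

We repeatedly subtract from $k$ a number $Y$ with small $\alpha(Y)$, chosen so that the low bits of the difference vanish. The splitting lemma then adds up the costs. The difficulty is to do this without creating too many new blocks.

\subsection{Technical Preliminaries}

We need three gadgets. The first gives an address to each of $N$ positions.

\begin{lemma}[Ruler]\label{lem:ruler}
Let $q\ge2$, $r\ge1$ and $q^{r-1}\le N\le q^r$ be integers, and let $h=\lceil\log(r+1)\rceil$. On a set $I_1$ of $(q-1)r+2h$ indices there are a profile $\ell$ of mass $N-1+h$ and an antichain $\mathcal K$ of $q^r$ nonempty sets, each of size at most $r+h$, such that $\ell$ maps $\mathcal K$ onto $\{0,\dots,N-1\}$. If $N=q^r$, then also $\ell(J)>\ell(K)$ whenever $J\subsetneq K\in\mathcal K$.
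\end{lemma}
\begin{proof}
For each $0\le j<r$, take a \emph{group} of $q-1$ \emph{digit indices} $(j,0),\dots,(j,q-2)$. Add $h$ pairs of \emph{check indices}. A member of $\mathcal K$ has at most one index from each group. It has exactly one index from each pair, and these choices spell its number of digit indices in binary. If one member contains another, they have the same check indices and hence the same size. So $\mathcal K$ is an antichain.

Let $a_j(J)$ be the least $a$ with $(j,a)\in J$, or $q-1$ if there is none. Define
\[
\ell(J)=\sum_{j<r-1}q^ja_j(J)+\min\{q^{r-1}a_{r-1}(J),\,N-q^{r-1}\}+\#\{\text{pairs disjoint from }J\}.
\]
The indicators of the conditions ``$a_j(J)\ge a$'' and ``$J$ misses a given pair'' have the form $u_A$, so $\ell$ is a profile. On $\mathcal K$, the last summand vanishes and the digits $a_j$ take all possible values. This gives the stated range. If $N=q^r$, deleting any index from a member of $\mathcal K$ increases $\ell$.
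\end{proof}

The second gadget supplies labels of both parities. For $p\ge0$, let $I_2$ consist of $p$ pairs of indices and three further indices $x,y,z$. For $0\le i<2^p$, the \emph{labels} $P_i^+$ and $P_i^-$ both spell $i$ in binary by containing one index from each pair. In addition, $P_i^+$ contains $x$, and $P_i^-$ contains $y$ and $z$. The labels form an antichain, and $|P_i^-|=|P_i^+|+1=p+2$.

The third gadget prescribes residues.

\begin{lemma}[Offsets]\label{lem:offset}
Let $\mathcal A$ be an antichain, let $g\ge1$, and let an integer $z_Q\in[0,g)$ be given for each $Q\in\mathcal A$. There is a profile $\phi$ of mass at most $g\sum_{Q\in\mathcal A}2^{|Q|}$ such that $\phi(Q)=z_Q$ for $Q\in\mathcal A$, and $g\mid\phi(J)$ for $J\notin\mathcal A$.
\end{lemma}
\begin{proof}
Put $c_A=0$ unless $A$ is contained in a member of $\mathcal A$. Go through the other sets $A$ by decreasing size. Choose $c_A\in[0,g)$ so that $\phi(A)=\sum_{A'\supseteq A}c_{A'}$ has the required residue. For $Q\in\mathcal A$ we have $\phi(Q)=c_Q$, so $\phi(Q)=z_Q$.
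\end{proof}

\subsection{A Bound Based on the Length}

This bound will be applied to the leading bits of $k$.

\begin{lemma}\label{lem:dense}
As $n\to\infty$, every $k<2^n$ satisfies $\alpha(k)\le(1+o(1))\psi(n)$.
\end{lemma}
\begin{proof}
Let $k$ have exactly $n$ bits, and let $\lambda=\log n$. Let $N=2^r$ be the largest power of two that is at most $n\log\lambda/\lambda$. Put $L=\lfloor n/N\rfloor-3$, so that $L=O(\lambda/\log\lambda)$. Take the ruler with $q=2$, and let $K_a$ be the member of $\mathcal K$ with $\ell(K_a)=a$.

Take also $2L+1$ pairwise disjoint sets $S_i$, $i\in I'$: the empty set, and two sets of each size $1,\dots,L$. Let $\phi$ be the profile of their intersections, with $\phi(\emptyset)=L(L+1)$. For nonempty $A\subseteq I'$,
\begin{equation}\label{eq:skew}
\sum_{J\subseteq A}(-1)^{|J|+1}2^{\phi(J)}=|\ID(S_i:i\in A)|-2^{L(L+1)}\equiv1+\sum_{i\in A}(2^{|S_i|}-1)\pmod{2^L}.
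\end{equation}
By induction on $L$, the sums $\sum_{j=1}^Lc_j(2^j-1)$ with $c_j\in\{0,1,2\}$ take every integer value from $0$ to their maximum. (This is the skew binary system.) So \eqref{eq:skew} takes every residue modulo $2^L$.

Start with the profile $f=L\ell+\phi$ on $I_1\sqcup I'$. For $a=0,\dots,N-1$ in turn, we add to $f$ one function $u_{K_a\cup A}$, with $A\subseteq I'$ to be chosen. This changes $Z(f)$ by
\[
\sum_{\emptyset\ne J\subseteq K_a\cup A}(-1)^{|J|+1}2^{f(J)}.
\]
If $J\cap I_1\subsetneq K_a$, then $f(J)\ge L(a+1)$. If $J\cap I_1=K_a$, then $f(J)=La+\phi(J\cap I')$, because $\mathcal K$ is an antichain and so the earlier additions vanish at $J$. Modulo $2^{L(a+1)}$, the change is therefore $\pm2^{La}$ times \eqref{eq:skew}. Hence we can choose $A$ at each stage so that $Z(f)\equiv k\pmod{2^{L(a+1)}}$.

The final profile has mass $L(N-1+h)+L(L+1)+N\le(L+2)N<n$. So $Z(f)\le k$, and $k-Z(f)=2^{LN}k'$ with $0\le k'<2^{4N}$. By splitting and lifting,
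\[
\alpha(k)\le r+2h+2L+2+\alpha(k')\le(1+o(1))\lambda+\alpha(k').
\]
Since $\log(4N)=\lambda-(1+o(1))\log\lambda$, we have $\psi(n)-\psi(4N)=(1+o(1))\lambda$. The function $\psi$ is eventually increasing. So, for each $\eps>0$, induction on $n$ gives $\alpha(k)\le(1+\eps)\psi(n)+O_\eps(1)$.
\end{proof}

\subsection{Fundamental Operations: Rounding and Clearing}

For numbers with few blocks, we measure the remainders by the number of residue classes that their exponents occupy.

\begin{definition}
A \emph{$g$-comb} is a sum of signed powers whose exponents are distinct and congruent modulo $g$. Their common residue is the \emph{residue} of the comb. We allow the empty comb, with any residue.
\end{definition}

A single signed power is a $g$-comb for every $g$. A $g$-comb is also a $g'$-comb whenever $g'\mid g$.

\begin{observation}\label{obs:comb}
A sum of fewer than $2^R$ signed powers, with exponents at most $T$ and congruent to $z$ modulo $g$, is a sum of $R$ $g$-combs. Their residues are $z,\dots,z+R-1$, and their exponents are less than $T+R$.
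\end{observation}
\begin{proof}
Collect equal exponents, and write the absolute value of each coefficient in binary.
\end{proof}

In the next two statements, $q\ge2$ and $g,m,W\ge1$ are integers, and $r$ is the least positive integer with $gq^r\ge W$. Both proofs use the ruler with $N=\lceil W/g\rceil$, whose mass satisfies $g\ell(\emptyset)<W+gh$. The first operation turns many signed powers into few combs.

\begin{lemma}[Rounding]\label{lem:round}
Let $X$ be a sum of at most $m$ signed powers with distinct exponents in $[0,W)$. There are $H=O(qr2^rg^2m)$ and $0\le Y<2^{W+H}$ such that $\alpha(Y)=O(qr+\log g)$, and $X-Y$ is a sum of $O(qr+\log g)$ $g$-combs with exponents in $[0,W+H)$.
\end{lemma}
\begin{proof}
Take labels with $p=\lceil\log g\rceil$, and let $I=I_1\sqcup I_2$. Consider a summand of $X$ with exponent $ga+i$, where $0\le i<g$. Choose $K\in\mathcal K$ with $\ell(K)=a$. Let $Q$ be the one of $K\cup P_i^+$ and $K\cup P_i^-$ for which $(-1)^{|Q|+1}$ is the sign of the summand, and put $z_Q=i$. These sets $Q$ are distinct and form an antichain.

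Take $\phi$ from Lemma~\ref{lem:offset}, and let $f=g\ell+\phi$ and $Y=Z(f)$. The sets $Q$ contribute exactly $X$ to $Z(f)$, and $f$ is divisible by $g$ on all other sets. By Observation~\ref{obs:comb}, $X-Y$ is a sum of $|I|$ combs. Finally, $|I|=O(qr+\log g)$, and the mass of $f$ is less than $W+gh+gm2^{r+h+p+2}$.
\end{proof}

The second operation is our main technical result. It clears an entire window of exponents. The number of combs that it leaves behind depends only polylogarithmically on the number that it removes.

\begin{theorem}[Clearing]\label{thm:clear}
There is an absolute integer constant $c\ge1$ with the following property. Let $X$ be a sum of at most $m$ $g$-combs with exponents in $[0,W)$, and put
\[
H=(m+qr)^c\,\bigl(g+(2q)^r\bigr).
\]
Then there is $0\le Y<2^{W+H}$ with $\alpha(Y)\le(q-1)r+c\log(m+qr)$ such that $X-Y$ is a sum of at most $(qr+\log m)^c$ $g$-combs with exponents in $[W,W+H)$.
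\end{theorem}

We prove this in Section~\ref{sec:clear}, after deriving both upper bounds. By lifting, the two operations apply equally to any window of exponents $[e,e+W)$ with $e\ge0$.

\subsection{The Optimal Upper Bound}

\begin{lemma}\label{lem:upper}
Fix $0<\eps<1$, and let $B$ be a sufficiently large integer. If $k$ has $n$ bits, $bl(k)\le B$ and $\log n\le\log^2B$, then $\alpha(k)\le\log n+(1+4\eps)\psi(B)$.
\end{lemma}
\begin{proof}
Put $D_*=\lceil B^{1+\eps}\rceil$. By Lemma~\ref{lem:dense} we may assume $n>D_*$.

We maintain an integer $D$ and a remainder, which are initially $n$ and $k$. The remainder is a sum of \emph{original} signed powers from \eqref{eq:signed} and \emph{extra} combs, all with depths at most $D$. A \emph{step} from $D$ to $D'<D$ applies Theorem~\ref{thm:clear} to the part with depths in $(D',D]$, so that $W=D-D'$. It subtracts the resulting $Y$ from the remainder. We shall always have $H\le D'/2$, and hence $Y<2^{n-D'/2}$.

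There will be $O_\eps(\log\log B)$ steps, with $q=O_\eps(1)$ and $r\le\log n\le\log^2B$. By induction, the number of extra combs is always at most $(\log B)^{O(1)}$.

\emph{Phase 1: while $D>B^{100c}$.} Take $q=2$. Let $g$ be the largest power of two that is at most $D^{0.7}$, and put $D'=gB^{2c}\le D^{0.72}$. There are $O(\log\log n)=O(\log\log B)$ such steps. Each $g$ divides the previous one, so the extra combs remain combs. Counting each original signed power as a comb, we may take $m=3B$.

We have $2^r\le2D/g$, so $4^r\le16D^{0.6}\le g$. Therefore $H\le2g(4B)^c\le D'/2$. The cost of the step is
\[
\alpha(Y)\le r+O(\log B)\le\log(D/D')+O(\log B).
\]
These costs sum to at most $\log n+O(\log B\log\log B)$.

\emph{Phase 2: while $D_*<D\le B^{100c}$.} Let $g$ be the largest power of two that is at most $B^{\eps/4}$. It divides all the earlier values of $g$. Take $q=2^{\lceil2000c/\eps\rceil}$, so that $2^r\le2B^{\eps/20}$ throughout this phase.

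First apply Lemma~\ref{lem:round} once, to the original signed powers with depths in $(D_*,D]$, and subtract the resulting $Y$. This costs $O_\eps(\log B)$, and
\[
H\le B^{1+\eps/2+\eps/20+o(1)}\le D_*/2.
\]
Now everything of depth greater than $D_*$ lies in $(\log B)^{O(1)}$ extra combs. Make steps with $D'=\max\{D_*,\lceil DB^{-\eps/10}\rceil\}$ and $m=(\log B)^{O(1)}$. Since $q^r\le qD/g$,
\[
H\le B^{o(1)}\bigl(g+DB^{-\eps/4+\eps/20}\bigr)\le D'/2.
\]
After $O_\eps(1)$ steps, each of cost $O_\eps(\log B)$, we reach $D=D_*$.

\emph{Phase 3.} We have subtracted $O_\eps(\log\log B)$ numbers, each less than $2^{n-B/2}$. Their sum is less than $k$. So the remainder is $2^{n-D_*}k'$ with $0\le k'<2^{D_*}$. By Lemma~\ref{lem:dense}, $\alpha(k')\le((1+\eps)^2+o(1))\psi(B)$. Splitting and lifting complete the proof, because $\log B\log\log B=o(\psi(B))$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
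Lemma~\ref{lem:known} gives the bound $b+1$. For the other bound, apply Lemma~\ref{lem:upper} with $B=\max\{b,\lceil2^{\sqrt{\log n}}\rceil\}$. Then $\psi(B)\le\psi(b)+o(\log n)$, and $\eps$ is arbitrary.
\end{proof}

\subsection{A Bound Based on the Scale Count}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:scales}]
Let $B$ be the larger of $2\,bl(k)$ and a large absolute constant. Let $D_0$ be the least power of two that is at least $B^{10c}$, and let $k$ have $n$ bits. By Lemma~\ref{lem:dense} we may assume $n\ge D_0$. Let $X_0$ be the part of \eqref{eq:signed} with depths below $D_0$. For each power of two $D\ge D_0$, let $X_D$ be the part with depths in $[D,2D)$. At most $s(k)$ of the $X_D$ are nonzero.

Fix a nonzero $X_D$, and take $q=2$ and $g=\lfloor D/B^{3c}\rfloor$. Apply Theorem~\ref{thm:clear} four times, first to $X_D$ and then each time to the combs just produced. Say that after $j$ applications there are at most $m_j$ combs in a window of length at most $gN_j$. Initially $m_0=B$ and $N_0=2B^{3c}$. As long as $N_j\le N_0$, we have $4^r\le4N_0^2\le g$. So we may take
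\[
N_{j+1}=\bigl\lceil2(m_j+2\log 2N_j)^c\bigr\rceil,\qquad m_{j+1}=\bigl\lceil(\log m_j+2\log 2N_j)^c\bigr\rceil .
\]
It follows that $N_1\le B^{2c}$, that $m_1,m_2,N_2,N_3$ are $(\log B)^{O(1)}$, and that $m_3,m_4,N_4$ are $(\log\log B)^{O(1)}$. Each application costs $O(\log B)$, and $g(N_1+\dots+N_4)\le D/4$.

Let $Y_D$ be the sum of the four numbers subtracted. Then $0\le Y_D\le4\cdot2^{n-D/2}$ and $\alpha(Y_D)=O(\log B)$. Moreover, $X_D-Y_D$ is a sum of at most $m_4N_4\le\log B$ signed powers.

Put $E=\sum_D(X_D-Y_D)$, where the sum is over the nonzero $X_D$. Since \eqref{eq:signed} alternates, $2^{n-1}\le X_0\le2^n$ and $|\sum_DX_D|\le2^{n-D_0}$. Hence $|E|<2^{n-2}$, and
\[
k=(X_0-2^{n-2})+(2^{n-2}+E)+\sum_DY_D
\]
is a sum of nonnegative numbers. The first is a multiple of $2^{n-D_0}$ below $2^n$, so it costs $O(\log^2B)$ by lifting and Lemma~\ref{lem:dense}. The second costs $O(s(k)\log B)$ by parts 4 and 5 of Lemma~\ref{lem:known}. The numbers $Y_D$ cost $O(s(k)\log B)$ in total. Splitting completes the proof.
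\end{proof}

\subsection{Proof of Theorem~\ref{thm:clear}}\label{sec:clear}

We first build a profile $f_0$ in which certain values can be raised by one without changing any other value. The number $Z(f_0)$ is itself an unwanted error. However, its residues are known in advance, so we can reserve labels to cancel it along with $X$.

Take the ruler with $N=\lceil W/g\rceil$. Take labels with $p=\lceil c_0\log(m+qr)\rceil$, where $c_0$ is a large absolute constant. Let $I=I_1\sqcup I_2$, so that
\[
|I|=(q-1)r+2h+2p+3=(q-1)r+O(\log(m+qr)).
\]
Let $\mathcal Q$ be the antichain of all sets $K\cup P$, where $K\in\mathcal K$ and $P$ is a label. Define the profile
\[
\sigma=\sum_{Q\in\mathcal Q}\ \sum_{A\subsetneq Q}u_A .
\]

\begin{observation}\label{obs:slack}
The profile $\sigma$ has the following properties.
\begin{enumerate}
\item It vanishes on $\mathcal Q$. For every $\mathcal Q'\subseteq\mathcal Q$, the function $\sigma+\mathbf 1_{\mathcal Q'}$ is a profile with the same mass as $\sigma$.
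\item For $J\subseteq I_1$ and a label $P$, the value $\sigma(J\cup P)$ does not depend on $P$.
\item The number $V$ of values taken by $\sigma$ is $O(r^3p)$.
\end{enumerate}
\end{observation}
\begin{proof}
The profile vanishes on $\mathcal Q$ because $\mathcal Q$ is an antichain. By M\"obius inversion, the indicator of the single set $Q$ is $\sum_{A\subseteq Q}(-1)^{|Q\setminus A|}u_A$. Its negative coefficients are cancelled by the summand of $\sigma$ that belongs to $Q$. The mass is unchanged because $\emptyset\notin\mathcal Q$. This proves the first property.

We have $\sigma(J)=\sum_{Q\in\mathcal Q,\,Q\supseteq J}(2^{|Q\setminus J|}-1)$. Since the labels form an antichain,
\[
\sigma(J\cup P)=\sum_{K\in\mathcal K,\,K\supseteq J}(2^{|K\setminus J|}-1)\qquad(J\subseteq I_1).
\]
This proves the second property.

For the third, note that $\sigma(J)=0$ unless $J$ has at most one index in each digit group and each label pair. The family $\mathcal Q$ is invariant under permuting the digit groups, permuting the label pairs, and permuting indices within any one group or label pair. So, for such $J$, the value $\sigma(J)$ is determined by the number of digit groups met, the number of label pairs met, the check indices in $J$, and $J\cap\{x,y,z\}$. There are at most $(r+1)(p+1)\cdot4^h\cdot8=O(r^3p)$ possibilities.
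\end{proof}

For large $c_0$ we have $2^p\ge m+V|I|$. Choose a list $z_0,\dots,z_{2^p-1}\in[0,g)$ as follows. It has one entry for the residue of each comb of $X$. It has one entry for $v+j\bmod g$, for each value $v$ of $\sigma$ and each $0\le j<|I|$. The other entries are arbitrary.

Apply Lemma~\ref{lem:offset} to the labels. This gives a profile $\phi$ on $I_2$ with $\phi(P_i^+)=\phi(P_i^-)=z_i$, which is divisible by $g$ on all other subsets of $I_2$. Put
\[
f_0=g\ell+\phi+\sigma .
\]
The mass of $f_0$ is less than $W+gh+g2^{2p+3}+q^r2^{r+h+2p+3}$. So $f_0(\emptyset)+|I|<W+H$ when $c$ is large enough.

\begin{observation}\label{obs:error}
The number $Z(f_0)$ is a sum of $V|I|$ $g$-combs with exponents less than $W+H$. Their residues are the numbers $v+j\bmod g$ listed above.
\end{observation}
\begin{proof}
For $J\subseteq I_1$, the sets $J\cup P_i^+$ and $J\cup P_i^-$ have sizes of opposite parity. By Observation~\ref{obs:slack}(2), $f_0$ takes the same value on both. So their contributions to $Z(f_0)$ cancel. Every remaining set $J'\subseteq I$ has $f_0(J')\equiv\sigma(J')\pmod g$. Group these sets by their value of $\sigma$, and apply Observation~\ref{obs:comb} with $R=|I|$.
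\end{proof}

Consequently $X-Z(f_0)=\sum_iC_i$, where $C_i$ is a possibly empty $g$-comb with residue $z_i$. Consider a summand of $C_i$ with exponent less than $W$. It has the form $\pm2^{ga+z_i}$ with $0\le a<N$. Choose $K\in\mathcal K$ with $\ell(K)=a$. Let $Q$ be the one of $K\cup P_i^+$ and $K\cup P_i^-$ for which $(-1)^{|Q|+1}$ is the sign of the summand. Since $\sigma(Q)=0$, we have $f_0(Q)=ga+z_i$. Distinct summands give distinct sets $Q$. Let $\mathcal Q'$ be the family of these sets.

By Observation~\ref{obs:slack}(1), $f=f_0+\mathbf 1_{\mathcal Q'}$ is a profile with the same mass as $f_0$. Moreover,
\[
Z(f)-Z(f_0)=\sum_{Q\in\mathcal Q'}(-1)^{|Q|+1}2^{f_0(Q)},
\]
which is exactly the part of $\sum_iC_i$ with exponents less than $W$.

Take $Y=Z(f)$. Then $Y<2^{W+H}$ and $\alpha(Y)\le|I|$ by Observation~\ref{obs:profile}. The difference $X-Y$ is the part of $\sum_iC_i$ with exponents at least $W$. The combs of $X$ have no such exponents, so only the combs of Observation~\ref{obs:error} contribute. Their number is $V|I|\le(qr+\log m)^c$ when $c$ is large enough. This proves Theorem~\ref{thm:clear}. \qed

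\section{Conclusion and Open Problems}\label{sec:conclusion}

We have determined the largest value of $\beta(k)$ for a given length and block count, up to a factor $1+o(1)$, and exactly when the length is large. The block count alone gives nothing better than $bl(k)+1$, so the conjecture of \cite{CGM} fails. It becomes true once the scale count is taken into account.

Two questions remain. First, Theorem~\ref{thm:scales} leaves a factor $O(\log 2bl(k))$ between the bounds for an individual $k$. Can $\beta(k)$ be approximated within a constant factor in time polynomial in $\log k$? Second, our results show that negations and the choice between CNF and DNF do not affect the worst case asymptotically, and that $\alpha(k)=O(\beta(k)^2)$ for every $k$. Is $\alpha(k)=O(\beta(k))$?

\end{document}
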